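\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cW}{\mathcal{W}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Coh}{Coh}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Auteq}{Auteq}
\DeclareMathOperator{\Id}{Id}

\newtheorem{LEM}{Lemma}[section]
\newtheorem*{THM*}{Theorem}
\newtheorem{THM}[LEM]{Theorem}
\newtheorem{PROP}[LEM]{Proposition}
\newtheorem{COR}[LEM]{Corollary}
\theoremstyle{definition}
\newtheorem{EXM}[LEM]{Example}
\newtheorem{REM}[LEM]{Remark}

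\begin{document}
\title[The derived category modulo sheaves of small dimension]{Reconstruction of a variety from the derived category modulo sheaves of small dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For a scheme $X$ of finite type over a field $k$ and $m\geq 1$, let $\cD_m(X)$ be the quotient of the bounded derived category of coherent sheaves by the complexes supported in dimension less than $m$. We show that $\cD_m(X)$ determines $X$ up to closed subsets of dimension less than $m$. This answers a question of Meinhardt and Partsch. If no component of $X$ has dimension $m$, the underlying $k$-linear category suffices for the reconstruction.

We prove that all exact autoequivalences of $\cD_m(X)$ are standard when $X$ is a proper variety of dimension greater than $m$. We also show that $\cD_m(X)$ has no semiorthogonal decompositions when $X$ is irreducible, and that structure sheaves of $m$-dimensional subvarieties are stable in every locally finite stability condition.

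The main tool is a characterisation of the objects of finite length in $\cD_m(X)$: they are the objects on which the field $k(t)$ can act.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

Let $X$ be a variety over a field $k$ and let $m\geq 1$. We study the quotient $\cD_m(X)$ of the bounded derived category $D^b(X)$ of coherent sheaves by the complexes supported in dimension less than $m$, and we ask how much of $X$ it remembers. The basic case is that of a smooth projective $X$ and $m=1$: can one recover $X$ from $D^b(X)$ after all skyscraper sheaves have been set to zero?

Some information is certainly lost, since deleting a closed subset of dimension less than $m$ does not change $\cD_m(X)$. The most one can hope for is to recover $X$ up to such subsets or, as we shall say, \emph{outside of dimension $m-1$}. For $m=0$ even this is impossible, because non-isomorphic varieties can have equivalent derived categories \cite{Mu}.

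These quotients were studied by Meinhardt and Partsch \cite{MP}. For a smooth projective variety of dimension $d$ over an algebraically closed field they write $D^b_{(c)}(X)$ for $\cD_{d-c}(X)$. They proved that, for $c=0$ and $c=1$ with $c<d$, this category determines $X$ up to isomorphism in codimension $c$, and they described all exact equivalences. The introduction of the arXiv version of \cite{MP} ends with two questions.
\begin{enumerate}
\item Does $D^b_{(d-1)}(X)$ determine $X$ up to isomorphism?
\item More generally, does $D^b_{(c)}(X)$ determine $X$ up to isomorphism in codimension $c$, for every $c<d$?
\end{enumerate}

The category $\cD_m(X)$ is the derived category of the Serre quotient $\cC_m(X)$ of $\Coh(X)$ by the sheaves of dimension less than $m$. Calabrese and Pirisi \cite{CP} extended Gabriel's theorem \cite{Ga} by showing that the \emph{abelian} category $\cC_m(X)$ determines $X$ outside of dimension $m-1$. The problem is therefore to find $\cC_m(X)$ inside $\cD_m(X)$. To our knowledge this was open for all $2\leq c<d$. In this range complexes do not split into their cohomology, as they do for $c\leq 1$. There is also no Serre functor \cite{MP}, so the description of points given by Bondal and Orlov \cite{BO} is not available.

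We answer both questions affirmatively. Neither smoothness nor properness is needed, and the triangulated structure can usually be forgotten.

\begin{THM*}(\emph{cf.} Theorem \ref{thm_reconstruction})
Let $X$ and $Y$ be schemes of finite type over $k$ and let $m\geq 1$. There is an exact $k$-linear equivalence $\cD_m(X)\simeq\cD_m(Y)$ if and only if $X$ and $Y$ are isomorphic outside of dimension $m-1$. If no irreducible component of $X$ has dimension $m$, the word `exact' can be omitted.
\end{THM*}

In particular, a normal proper variety of dimension at least two is determined, among such varieties, by the $k$-linear category $\cD_1(X)$, see Corollary \ref{cor_proper}. Fourier--Mukai partners thus become distinguishable once the closed points are removed.

The reason is that the simple objects of $\cC_m(X)$ are the structure sheaves of $m$-dimensional subvarieties. Their endomorphism rings are function fields, which for $m\geq1$ are transcendental over $k$. On the other hand, an endomorphism of a sheaf of larger dimension takes an algebraic eigenvalue along a divisor in the support, and this divisor is still visible in the quotient. This leads to

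\begin{THM*}(\emph{cf.} Theorem \ref{thm_finite_length})
For $m\geq 1$, the cohomology of an object $E\in\cD_m(X)$ has finite length if and only if there is a $k$-algebra homomorphism $k(t)\to\End(E)$.
\end{THM*}

This criterion replaces the Serre functor. It shows that an equivalence takes simple objects to shifts of simple objects, and these determine the standard $t$-structure. It also lets us describe the equivalences themselves.

\begin{THM*}(\emph{cf.} Theorem \ref{thm_autoequivalences})
Let $X$ be a proper variety of dimension greater than $m\geq1$. Every exact autoequivalence of $\cD_m(X)$ is a composite of a shift, a twist by a line bundle defined outside of dimension $m-1$, and a birational self-map which is an isomorphism outside of dimension $m-1$.
\end{THM*}

For $m=1$ and any smooth projective $X$ of dimension at least two, the group is $\mathbb Z\times(\Pic(X)\rtimes\Aut(X))$. This is the group found in \cite{BO} for $D^b(X)$ when the canonical or anticanonical bundle is ample.

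An action of $k(t)$ passes to every functorial piece of an object. As a consequence, a simple object cannot be cut in two by any $t$-structure.

\begin{THM*}(\emph{cf.} Corollary \ref{cor_no_sod} and Theorem \ref{thm_stability})
Let $X$ be a variety and $m\geq1$. Then $\cD_m(X)$ has no non-trivial semiorthogonal decomposition. The structure sheaf of an $m$-dimensional subvariety is stable in every locally finite stability condition on $\cD_m(X)$.
\end{THM*}

\noindent\textbf{Structure of the paper.}
In Section \ref{sec_quotients} we recall the quotient categories and the theorem of Calabrese and Pirisi, and we compute morphisms to and from simple objects. The criterion for finite length and the resulting description of points occupy Section \ref{sec_points}. In Section \ref{sec_reconstruction} we recover the standard $t$-structure, see Theorem \ref{thm_heart}, and deduce the reconstruction theorem. Autoequivalences are treated in Section \ref{sec_autoequivalences}, and arbitrary $t$-structures in Section \ref{sec_t_structures}. Appendix \ref{sec_extension} contains the version of Orlov's theorem on extending isomorphisms of functors that is used in Section \ref{sec_autoequivalences}.

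\noindent\textbf{Notation.}
The field $k$ is arbitrary. Schemes are of finite type over $k$, and a variety is an integral separated scheme. Categories and functors are $k$-linear. A functor between triangulated categories is compatible with shifts and triangles only if we call it \emph{exact}. For a non-zero bounded complex $E$, we write $a(E)$ and $b(E)$ for the lowest and the highest degree of its non-zero cohomology.

\section{Quotients by sheaves of small dimension}\label{sec_quotients}

In this section $X$ is a scheme and $m\geq0$. We fix notation for the quotient categories and show that morphisms to and from their simple objects are computed over local rings.

\subsection{The categories $\cC_m(X)$ and $\cD_m(X)$}~\\

The dimension of a point $x\in X$ is the dimension of its closure $\overline{x}$. It equals the transcendence degree of the residue field $\kappa(x)$ over $k$. Let $X_m\subset X_{\geq m}$ be the subspaces of points of dimension $m$ and of dimension at least $m$. Every point of $X_{\geq m}$ specialises to a point of $X_m$. Hence every non-empty closed subset of $X_{\geq m}$ meets $X_m$.

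An open subset $U\subset X$ is \emph{$m$-big} if it contains $X_{\geq m}$. Two schemes are \emph{isomorphic outside of dimension $m-1$} if they have isomorphic $m$-big open subschemes.

Let $\Coh_{<m}(X)$ be the Serre subcategory of sheaves supported in dimension less than $m$. Put
$$
\cC_m(X)=\Coh(X)/\Coh_{<m}(X),\qquad \cD_m(X)=D^b(\cC_m(X)).
$$
For a Serre subcategory $\mathcal S$ of an abelian category $\cA$, the category $D^b(\cA/\mathcal S)$ is the Verdier quotient of $D^b(\cA)$ by the complexes with cohomology in $\mathcal S$ \cite[Theorem 3.2]{Mi}. So $\cD_m(X)$ is the category considered in the introduction. Likewise, for an open $U\subset X$, the category $D^b(U)$ is the quotient of $D^b(X)$ by the complexes supported off $U$. Passing to the filtered union of these subcategories we get, for $E,F\in D^b(X)$,
\begin{equation}\label{eq_hom}
\Hom_{\cD_m(X)}(E,F)=\varinjlim_{U\ m\text{-big}}\Hom_{D^b(U)}(E|_U,F|_U),
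\end{equation}
\emph{cf.} \cite[Proposition 1.1]{MP}. Restriction to an $m$-big open subset is an equivalence on both $\cC_m$ and $\cD_m$.

An isomorphism $f\colon U\to V$ between $m$-big open subsets of $X$ and $Y$, together with a line bundle $L$ on $V$, gives an equivalence
$$
\cC_m(X)\to\cC_m(Y),\qquad E\mapsto f_*(E|_U)\otimes L .
$$
We call it \emph{standard}, and we use the same word for the induced exact equivalence $\cD_m(X)\to\cD_m(Y)$. Let $\Aut_{\geq m}(X)$ be the group of isomorphisms between $m$-big open subsets of $X$, two of them being identified if they agree on an $m$-big open subset. Let $\Pic_{\geq m}(X)$ be the colimit of the groups $\Pic(U)$ over $m$-big $U$.

\begin{THM}\cite[Theorems 3.7 and 4.1]{CP}\label{thm_CP}
\begin{enumerate}
\item The categories $\cC_m(X)$ and $\cC_m(Y)$ are equivalent if and only if $X$ and $Y$ are isomorphic outside of dimension $m-1$.
\item For a variety $X$, every autoequivalence of $\cC_m(X)$ is isomorphic to a standard one. Their isomorphism classes form the group $\Pic_{\geq m}(X)\rtimes\Aut_{\geq m}(X)$.
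\end{enumerate}
\end{THM}

We quote (2) in the form given by Bodzenta and Bondal \cite[Section 4.1]{BB}. They point out that the birational map has to be biregular, and not merely defined, on an $m$-big open subset.

\subsection{Morphisms to and from simple objects}~\\

An object $E\in\cD_m(X)$ has a stalk $E_x\in D^b(\cO_{X,x})$ at every $x\in X_{\geq m}$. The points with $E_x\neq0$ form a closed subset $\Supp E\subset X_{\geq m}$, which is empty only for $E=0$.

For $x\in X_m$, let $S_x\in\cC_m(X)$ be the structure sheaf of the integral subscheme $\overline x$. These are precisely the simple objects of $\cC_m(X)$, and an object of $\cC_m(X)$ has finite length if and only if its support lies in $X_m$ \cite[Proposition 1.4 and Lemma 1.6]{CP}. We say that $E\in\cD_m(X)$ has \emph{finite length} if all its cohomology objects do.

\begin{LEM}\label{lem_local_hom}
Let $x\in X_m$ and let $E,F\in\cD_m(X)$ satisfy $\Supp E\cap\Supp F\subset\{x\}$. Then
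$$
\Hom(E,F)\simeq\Hom_{D^b(\cO_{X,x})}(E_x,F_x).
$$
In particular, $\End(S_x)=\kappa(x)$, and there are no non-zero morphisms between objects with disjoint supports.
\end{LEM}
\begin{proof}
Represent $E$ and $F$ by objects of $D^b(X)$. After replacing $X$ by an $m$-big open subset, we may assume that their supports in $X$ meet inside $\overline x$. Then $R\mathcal{H}om(E,F)$ is bounded below, its cohomology sheaves are coherent and supported on $\overline x$, and its stalk at $x$ is $R\Hom(E_x,F_x)$.

As $U$ runs over the $m$-big open subsets, $U\cap\overline x$ runs over all non-empty open subsets of $\overline x$, and the affine ones are cofinal. Hence, for a coherent sheaf $G$ supported on $\overline x$, the colimit of $H^p(U,G)$ is $G_x$ for $p=0$ and zero for $p>0$. The claim follows from \eqref{eq_hom} and the hypercohomology spectral sequence.
\end{proof}

\begin{LEM}\label{lem_detection}
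Let $E\in\cD_m(X)$ and $x\in X_m$.
\begin{enumerate}
\item If $x\in\Supp E$, then $\Hom(E,S_x[i])\neq0$ and $\Hom(S_x,E[j])\neq0$ for some $i,j\in\mathbb Z$.
\item The cohomology of $E$ lies in degrees $\leq j$ if and only if $\Hom(E,S_y[-i])=0$ for all $y\in X_m$ and all $i>j$.
\end{enumerate}
\end{LEM}
\begin{proof}
Let $x\in\Supp E$ and let $b=b(E_x)$. By Lemma \ref{lem_local_hom} and Nakayama's lemma,
$$
\Hom(E,S_x[-b])=\Hom(H^b(E_x),\kappa(x))\neq0 .
$$
This gives the first half of (1). It also gives (2), since the support of the top cohomology of a non-zero $E$ meets $X_m$.

Let $K$ be the Koszul complex on generators of the maximal ideal of $\cO_{X,x}$. The complex $R\Hom(K,E_x)$ is a shift of $K\otimes E_x$, which is non-zero by Nakayama's lemma. As $K$ is an iterated extension of shifts of $\kappa(x)$, we get $R\Hom(\kappa(x),E_x)\neq0$.
\end{proof}

\begin{LEM}\label{lem_finite_length}
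\begin{enumerate}
\item An object $E\in\cD_m(X)$ of finite length is a finite direct sum of objects $E(x)$, $x\in X_m$, with $\Supp E(x)\subset\{x\}$.
\item If $\Supp E=\Supp F=\{x\}$ with $x\in X_m$, then $\Hom(E,F[a(F)-b(E)])\neq0$.
\end{enumerate}
\end{LEM}
\begin{proof}
By Lemma \ref{lem_local_hom}, the direct sums in (1) form a triangulated subcategory. It contains all the $S_x$, hence all objects of finite length.

The group in (2) equals $\Hom(H^{b(E)}(E),H^{a(F)}(F))$. The first of these objects has $S_x$ as a quotient and the second has $S_x$ as a subobject.
\end{proof}

\section{Points as objects with transcendental endomorphisms}\label{sec_points}

Here we describe the objects of finite length, and then the shifts of simple objects, without reference to the $t$-structure.

\subsection{A criterion for finite length}~\\

By an \emph{action of $k(t)$} on an object $E$ we mean a homomorphism of $k$-algebras $k(t)\to\End(E)$.

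\begin{THM}\label{thm_finite_length}
Let $m\geq0$. An object of $\cD_m(X)$ which admits an action of $k(t)$ has finite length. For $m\geq1$ the converse holds.
\end{THM}
\begin{proof}
An action on a complex induces actions on its cohomology. So let $E$ be a coherent sheaf and let $k(t)$ act on its image in $\cC_m(X)$. By \eqref{eq_hom}, the action of $t$ is given by an endomorphism $\alpha$ of $E|_U$, for an $m$-big open $U$.

Suppose that the support of $E$ has an irreducible component of dimension $e>m$. Choose an affine open $\Spec R\subset U$ containing its generic point, and put $M=\Gamma(\Spec R,E)$. Let $R'=R[\alpha]\subset\End_R(M)$. This commutative algebra is finite over $R$, and $M$ is a faithful finite $R'$-module. The finite morphism $\Spec R'\to\Spec R$ has image $\Supp_RM$. Hence $\Spec R'$ has an irreducible component $Z$ of dimension at least $e$.

Pick a closed point $z\in Z$. By the Nullstellensatz, the value $\alpha(z)$ is algebraic over $k$. So $p(\alpha)$ vanishes at $z$ for some non-zero $p\in k[t]$. By Krull's principal ideal theorem, the zero locus of $p(\alpha)$ on $Z$ has dimension at least $e-1\geq m$. Since $M$ is faithful, the support of $M/p(\alpha)M$ in $\Spec R'$ is the whole zero locus of $p(\alpha)$. Finite morphisms preserve dimension, so
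$$
\dim\Supp_R\big(M/p(\alpha)M\big)\geq m .
$$
Thus $p(\alpha)$ has non-zero cokernel in $\cC_m(X)$. This is impossible, as $p$ is invertible in $k(t)$. Hence $E$ has finite length.

Conversely, let $m\geq1$. By Lemma \ref{lem_finite_length}(1), it suffices to consider an object $E$ supported at one point $x\in X_m$. By Lemma \ref{lem_local_hom}, $\End(E)$ is an $\cO_{X,x}$-algebra. An element of $\cO_{X,x}$ whose residue is transcendental over $k$ defines an embedding $k(t)\to\cO_{X,x}$.
\end{proof}

\subsection{Shifts of simple objects}~\\

Once the support is known to be finite, one concludes as in the proof of \cite[Proposition 2.2]{BO}.

\begin{PROP}\label{prop_points}
Let $m\geq0$ and $E\in\cD_m(X)$. Assume that
\begin{enumerate}
\item $\End(E)$ is a field which is not algebraic over $k$,
\item $\Hom(E,E[i])=0$ for $i<0$.
\end{enumerate}
Then $E\simeq S_x[s]$ for some $x\in X_m$ and $s\in\mathbb Z$. For $m\geq1$, every $S_x[s]$ satisfies (1) and (2).
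\end{PROP}
\begin{proof}
By (1) and Theorem \ref{thm_finite_length}, $E$ has finite length. It is non-zero and indecomposable, so it is supported at a single point $x\in X_m$, by Lemma \ref{lem_finite_length}(1). Condition (2) and Lemma \ref{lem_finite_length}(2) give $a(E)=b(E)$. Thus $E\simeq A[s]$, where all composition factors of $A\in\cC_m(X)$ are isomorphic to $S_x$.

Compose an epimorphism $A\to S_x$ with a monomorphism $S_x\to A$. The composite is non-zero, hence invertible by (1). Therefore $A\simeq S_x$. The last statement is clear from $\End(S_x)=\kappa(x)$.
\end{proof}

\section{Reconstruction of $X$ from $\cD_m(X)$}\label{sec_reconstruction}

We show that an equivalence of the categories $\cD_m$ preserves the standard $t$-structure up to a locally constant shift. The first subsection is needed only for equivalences which are not assumed to be exact.

\subsection{The shift of an object in terms of the additive structure}~\\

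Certain triangulated categories with finitely many indecomposables are known to be determined by their underlying linear categories \cite{Ke}. We only need the following elementary fact, for which we claim no originality.

\begin{LEM}\label{lem_shift}
Let $\Phi$ be an equivalence, not necessarily exact, between triangulated categories. Let $f\colon E\to F$ be a non-zero non-invertible morphism between objects with local endomorphism rings. Then $\Phi(E[1])\simeq\Phi(E)[1]$.
\end{LEM}
\begin{proof}
A \emph{weak cokernel} of $f$ is a morphism $g\colon F\to G$ such that $gf=0$ and every $g'$ with $g'f=0$ factors through $g$. It is \emph{minimal} if every $\alpha\in\End(G)$ with $\alpha g=g$ is invertible. Minimal weak cokernels are unique up to isomorphism and are preserved by equivalences.

Consider an exact triangle $E\xrightarrow{f}F\xrightarrow{g}G\xrightarrow{h}E[1]$. Then $g$ is a weak cokernel of $f$, and $h$ is a weak cokernel of $g$. We check that both are minimal.

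If $\alpha g=g$, then $\alpha=1+\beta h$ for some $\beta\colon E[1]\to G$. The endomorphism $h\beta$ of $E[1]$ is not invertible, because $f[1]h=0$ and $f\neq0$. As $\End(E[1])$ is local, $1+h\beta$ is invertible. Hence so is $1+\beta h$.

If $\alpha h=h$, then $\alpha=1+\beta\circ f[1]$ for some $\beta\colon F[1]\to E[1]$. The endomorphism $\beta\circ f[1]$ is not invertible. Otherwise $f$ would be a split monomorphism into an object with local endomorphism ring, hence an isomorphism. So $\alpha$ is invertible.

Thus $E[1]$ is the target of the minimal weak cokernel of the minimal weak cokernel of $f$. The same applies to $\Phi(E)[1]$ and $\Phi(f)$, and the statement follows.
\end{proof}

\subsection{Recovering the standard $t$-structure}~\\

We allow different indices on the two sides, since the proof recovers the index as well.

\begin{THM}\label{thm_heart}
Let $1\leq m\leq\dim X$ and $n\geq0$, and let $\Phi\colon\cD_m(X)\to\cD_n(Y)$ be an equivalence. Assume that $\Phi$ is exact, or that no irreducible component of $X$ has dimension $m$.

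Then $n=m$, and $Y$ has an $m$-big open subset which is a finite disjoint union of open subsets $V_s$, $s\in\mathbb Z$, with the following property. Let $\sigma$ be the autoequivalence of $\cD_m(Y)=\prod_s\cD_m(V_s)$ acting as $[-s]$ on the factor $\cD_m(V_s)$. Then $\sigma\Phi$ restricts to an equivalence $\cC_m(X)\to\cC_m(Y)$.
\end{THM}
\begin{proof}
We first note that
\begin{equation}\label{eq_shift}
\Phi(S_x[i])\simeq\Phi(S_x)[i]\qquad\text{for all }x\in X_m,\ i\in\mathbb Z .
\end{equation}
This is clear for an exact $\Phi$. Under the second assumption $\cO_{X,x}$ is not a field, so $\Ext^1_{\cO_{X,x}}(\kappa(x),\kappa(x))\neq0$. Lemma \ref{lem_local_hom} provides non-zero morphisms $S_x[i]\to S_x[i+1]$, and Lemma \ref{lem_shift} applies to them.

By \eqref{eq_shift}, the object $\Phi(S_x)$ satisfies both conditions of Proposition \ref{prop_points}. So there are $\varphi(x)\in Y_n$ and $s(x)\in\mathbb Z$ such that
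\begin{equation}\label{eq_points}
\Phi(S_x[i])\simeq S_{\varphi(x)}[i+s(x)]\qquad\text{for all }i\in\mathbb Z .
\end{equation}
The fields $\kappa(x)$ and $\kappa(\varphi(x))$ are isomorphic over $k$. As $X_m\neq\emptyset$, it follows that $n=m$.

The map $\varphi\colon X_m\to Y_m$ is injective by \eqref{eq_points}. To see that it is surjective, take $y\in Y_m$ and write $S_y\simeq\Phi(E)$. By Lemma \ref{lem_detection}(1), $E$ has a non-zero morphism to some $S_x[i]$. Then $S_y$ has a non-zero morphism to a shift of $S_{\varphi(x)}$. Hence $y=\varphi(x)$, by Lemma \ref{lem_local_hom}.

Next we show that the shifts $s(x)$ are locally constant on $Y$. Put $G=\Phi(\cO_X)$. For $y=\varphi(x)$, Lemma \ref{lem_local_hom} and \eqref{eq_points} give
$$
\Hom(G_y,\kappa(y)[i])\simeq\Hom(\cO_{X,x},\kappa(x)[i-s(x)]),
$$
which is non-zero exactly for $i=s(x)$. So the minimal free resolution of $G_y$ has a single non-zero term, in degree $-s(x)$. In other words, $G_y[-s(x)]$ is a non-zero free module.

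Every point of $Y_{\geq m}$ specialises to such a $y$, so at every point of $Y_{\geq m}$ exactly one cohomology object of $G$ has non-zero stalk. Hence $Y_{\geq m}$ is the disjoint union of the finitely many closed subsets $\Supp H^{-s}(G)$, and $\varphi(x)$ lies in the one with $s=s(x)$.

Let $Z_s$ be the closure of $\Supp H^{-s}(G)$ in $Y$. Let $V_s$ be the complement in $Y$ of all $Z_{s'}$ with $s'\neq s$ and of all irreducible components of dimension less than $m$. Then $V_s\subset Z_s$ and $V_s\cap Y_{\geq m}=\Supp H^{-s}(G)$. So the open sets $V_s$ are disjoint and their union is $m$-big.

The equivalence $\Psi=\sigma\Phi$ satisfies $\Psi(S_x[i])\simeq S_{\varphi(x)}[i]$ for all $x$ and $i$. Since $\varphi$ is bijective, Lemma \ref{lem_detection}(2) shows that $\Psi$ identifies the subcategories of complexes with cohomology in degrees $\leq j$, for every $j$. It then identifies their right orthogonals, which consist of the complexes with cohomology in degrees $>j$. Hence $\Psi$ identifies the hearts.
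\end{proof}

\subsection{Isomorphism outside of dimension $m-1$}~\\

\begin{THM}\label{thm_reconstruction}
Let $X$ and $Y$ be schemes and $m\geq1$. The following are equivalent:
\begin{enumerate}
\item $X$ and $Y$ are isomorphic outside of dimension $m-1$,
\item there is an exact equivalence $\cD_m(X)\simeq\cD_m(Y)$.
\end{enumerate}
If no irreducible component of $X$ has dimension $m$, they are also equivalent to
\begin{enumerate}
\item[(3)] $\cD_m(X)$ and $\cD_m(Y)$ are equivalent as $k$-linear categories.
\end{enumerate}
\end{THM}
\begin{proof}
Standard equivalences show that (1) implies (2), and (2) implies (3). Assume (2), or assume (3) and the condition on components. If $\dim X<m$, both categories vanish and the empty set is $m$-big in both schemes. Otherwise $\cC_m(X)\simeq\cC_m(Y)$ by Theorem \ref{thm_heart}, and (1) follows from Theorem \ref{thm_CP}(1).
\end{proof}

For varieties of dimension $d$ and $m=d-c$, condition (1) means isomorphism in codimension $c$. So Theorem \ref{thm_reconstruction} answers the second question of Meinhardt and Partsch. The first one is classical for curves, and in higher dimension it is answered by

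\begin{COR}\label{cor_proper}
Let $X$ and $Y$ be normal proper varieties with $\dim X\geq2$. If $\cD_1(X)$ and $\cD_1(Y)$ are equivalent as $k$-linear categories, then $X\simeq Y$.
\end{COR}
\begin{proof}
By Theorem \ref{thm_reconstruction}, there is an isomorphism $f\colon U\to V$ between open subsets with finite complements. Let $\Gamma\subset X\times Y$ be the closure of the graph of $f$. The graph is closed in $U\times Y$ and in $X\times V$. So its complement in $\Gamma$ lies in the finite set $(X\setminus U)\times(Y\setminus V)$. The projections of $\Gamma$ to $X$ and $Y$ are therefore finite and birational. By normality they are isomorphisms.
\end{proof}

\begin{EXM}
The condition on components cannot be dropped. If $X$ is a variety of dimension $m$, then $\cD_m(X)$ is the category of finite dimensional graded vector spaces over $k(X)$. As a $k$-linear category it is equivalent to its own square, which is $\cD_m(X\sqcup X)$.
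\end{EXM}

\begin{EXM}
It is not enough to factor out some Serre subcategory containing all skyscraper sheaves. Let $A$ be an abelian variety of dimension $g>0$. The quotient of $D^b(A\times\mathbb P^1)$ by the complexes supported on finitely many fibres over $\mathbb P^1$ is $D^b(A_{k(t)})$. Mukai's equivalence with the derived category of the dual abelian variety \cite{Mu} takes the skyscraper at the origin to a sheaf in degree $0$ and the structure sheaf to a sheaf in degree $g$. So no shift of it preserves the hearts.
\end{EXM}

\section{Autoequivalences of $\cD_m(X)$}\label{sec_autoequivalences}

Theorems \ref{thm_heart} and \ref{thm_CP} describe an exact equivalence on the heart. For a proper variety we show that this description extends to the whole category. The following property of $\cC_m(X)$ is what Appendix \ref{sec_extension} requires.

\begin{LEM}\label{lem_covers}
Let $X$ be a proper variety of dimension $d>m\geq1$. Every $A\in\cC_m(X)$ admits an epimorphism $P\to A$ such that $\Hom(A,P)=0$.
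\end{LEM}
\begin{proof}
Represent $A$ by a coherent sheaf, and let $\nu\colon X^\nu\to X$ be the normalisation. For an $m$-big $U$, the complement of $\nu^{-1}(U)$ has codimension at least two. As $(\nu^*A)^\vee$ is reflexive, pull-back embeds $\Hom_U(A|_U,\cO_U)$ in $H^0(X^\nu,(\nu^*A)^\vee)$. Hence $\Hom_{\cC_m(X)}(A,\cO_X)$ is finite dimensional.

Cover $X$ by finitely many non-empty affine open subsets $U_j$. After refining the cover, we may assume that every $X\setminus U_j$ contains a point $\xi_j$ of dimension $d-1\geq m$. Let $I_j$ be the ideal sheaf of $X\setminus U_j$. Every section of $A$ over $U_j$ extends to a morphism $I_j^r\to A$ for $r\gg0$ \cite[Tag 01YB]{St}. So, for all $r\gg0$, the sheaf $A$ is a quotient of a finite direct sum $P$ of copies of the sheaves $I_j^r$.

For fixed $j$, the spaces $\Hom_{\cC_m(X)}(A,I_j^r)$ form a decreasing chain in $\Hom_{\cC_m(X)}(A,\cO_X)$. A morphism lying in all of them vanishes at $\xi_j$, by Krull's intersection theorem. It then vanishes at the generic point, so it is zero. By finite dimensionality, these spaces are zero for $r\gg0$.
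\end{proof}

Denote by $\Auteq(\cD_m(X))$ the group of isomorphism classes of exact autoequivalences.

\begin{THM}\label{thm_autoequivalences}
Let $X$ be a proper variety of dimension greater than $m\geq1$, and let $Y$ be a scheme. Every exact equivalence $\cD_m(X)\to\cD_m(Y)$ is isomorphic, as an exact functor, to a shift of a standard equivalence. Moreover,
$$
\Auteq(\cD_m(X))\simeq\mathbb Z\times\big(\Pic_{\geq m}(X)\rtimes\Aut_{\geq m}(X)\big).
$$
\end{THM}
\begin{proof}
By Theorem \ref{thm_reconstruction}, there is a standard equivalence $\cD_m(Y)\to\cD_m(X)$, so we may assume that $Y=X$. As $X$ is irreducible, only one of the sets $V_s$ in Theorem \ref{thm_heart} is non-empty. So, after a shift, the given equivalence preserves $\cC_m(X)$.

By Theorem \ref{thm_CP}(2), we can compose it with a standard equivalence so that its restriction to $\cC_m(X)$ becomes isomorphic to the identity. By Lemma \ref{lem_covers} and Proposition \ref{prop_extension}, the composite is isomorphic to the identity.

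We have shown that the homomorphism $\mathbb Z\times\Auteq(\cC_m(X))\to\Auteq(\cD_m(X))$ is surjective. Restriction to the heart shows that it is injective. It remains to apply Theorem \ref{thm_CP}(2).
\end{proof}

\begin{COR}
For a smooth proper variety $X$ of dimension at least two,
$$
\Auteq(\cD_1(X))\simeq\mathbb Z\times(\Pic(X)\rtimes\Aut(X)).
$$
\end{COR}
\begin{proof}
Removing finitely many closed points does not change the Picard group. The proof of Corollary \ref{cor_proper} shows that $\Aut_{\geq1}(X)=\Aut(X)$.
\end{proof}

\begin{REM}
Lemma \ref{lem_covers} fails for an affine variety. For a non-proper variety our arguments describe the restriction of an exact autoequivalence to the heart, but we do not prove that this restriction determines the functor.
\end{REM}

\section{Simple objects and arbitrary $t$-structures}\label{sec_t_structures}

Throughout this section $X$ is a scheme and $m\geq1$. We apply Theorem \ref{thm_finite_length} to the truncations of $S_x$. The arguments are parallel to those of Kawatani and Okawa \cite{KO} and of Fu, Li and Zhao \cite{FLZ} for $D^b(X)$. There the supports of the pieces of a skyscraper sheaf are controlled by canonical sections and by the action of $\Pic^0(X)$, respectively.

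\subsection{Truncations of simple objects}~\\

We write a $t$-structure as a pair $(\cU,\cV)$ of strictly full subcategories. Thus $\cU[1]\subset\cU$, $\cV[-1]\subset\cV$, $\Hom(\cU,\cV)=0$, and every object is an extension of an object of $\cV$ by an object of $\cU$. We do not assume that it is bounded.

\begin{LEM}\label{lem_pieces}
Let $P'\to S_x\to P''\to P'[1]$ be an exact triangle in $\cD_m(X)$ with $x\in X_m$. Assume that $k(t)$ acts on $P'$ and on $P''$, and that $\Hom(P',P''[-1])=0$. Then the supports of $P'$ and $P''$ are contained in $\{x\}$.
\end{LEM}
\begin{proof}
Both objects have finite length by Theorem \ref{thm_finite_length}. Decompose them as in Lemma \ref{lem_finite_length}(1). For $y\neq x$, the triangle gives $P'(y)\simeq P''(y)[-1]$. These summands vanish, because $\Hom(P',P''[-1])=0$.
\end{proof}

\begin{THM}\label{thm_t_structures}
Let $(\cU,\cV)$ be a $t$-structure on $\cD_m(X)$ and let $x\in X_m$. Then $S_x\in\cU$ or $S_x\in\cV$.
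\end{THM}
\begin{proof}
Consider the triangle $P'\to S_x\to P''\to P'[1]$ with $P'\in\cU$ and $P''\in\cV$. Suppose that both objects are non-zero. Truncation functors are $k$-linear, so $\kappa(x)$, and hence $k(t)$, acts on $P'$ and $P''$. We have $\Hom(P',P''[j])=0$ for $j\leq0$. By Lemma \ref{lem_pieces}, both objects have support $\{x\}$.

Put $b=b(P')$ and $a=a(P'')$. Lemma \ref{lem_finite_length}(2) gives $a>b$. In the long exact sequence of standard cohomology, the map $H^b(P')\to H^b(S_x)$ is then injective and the map $H^a(S_x)\to H^a(P'')$ is surjective. This forces $b=0=a$, a contradiction.
\end{proof}

\begin{COR}\label{cor_no_sod}
If $X_{\geq m}$ is connected, for instance if $X$ is irreducible, then $\cD_m(X)$ has no non-trivial semiorthogonal decomposition.
\end{COR}
\begin{proof}
A semiorthogonal decomposition is a $t$-structure $(\cU,\cV)$ whose two parts are closed under all shifts. Let $x\in X_m$. By Lemma \ref{lem_detection}(1), if $S_x\in\cU$ then $x$ lies in the support of no object of $\cV$. Similarly, if $S_x\in\cV$ then $x$ lies in the support of no object of $\cU$.

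Consider the triangle $E'\to\cO_X\to E''\to E'[1]$ with $E'\in\cU$ and $E''\in\cV$. By Theorem \ref{thm_t_structures}, the closed sets $\Supp E'$ and $\Supp E''$ have no common point in $X_m$, so they are disjoint. They cover $X_{\geq m}$, hence one of $E'$ and $E''$ is zero.

If $\cO_X\in\cU$, then no $S_x$ lies in $\cV$. So all $S_x$ lie in $\cU$, and $\cV=0$. If $\cO_X\in\cV$, then $\cU=0$ in the same way.
\end{proof}

\subsection{Stability conditions}~\\

Let $(Z,\cP)$ be a locally finite stability condition in the sense of Bridgeland \cite{Br}. For every $\phi\in\mathbb R$, the pair $(\cP(>\phi),\cP(\leq\phi))$ is a $t$-structure. The semistable objects of phase $\phi$ form an abelian category $\cP(\phi)$ of finite length, whose simple objects are called stable. Short exact sequences in $\cP(\phi)$ give exact triangles, and there are no morphisms of negative degree between its objects.

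For $X$ smooth projective and $m=\dim X-1$, these stability conditions were classified in \cite{MP}. For every $m\geq 1$ we have

\begin{THM}\label{thm_stability}
For every $x\in X_m$, the object $S_x$ is stable in every locally finite stability condition on $\cD_m(X)$.
\end{THM}
\begin{proof}
Let $\phi$ be the smallest phase in the Harder--Narasimhan filtration of $S_x$. Then $S_x\notin\cP(>\phi)$. By Theorem \ref{thm_t_structures}, $S_x\in\cP(\leq\phi)$, so $S_x\in\cP(\phi)$.

Let $P'\neq0$ be the socle of $S_x$ in $\cP(\phi)$ and let $P''$ be the quotient. Suppose that $P''\neq0$. The socle is functorial, so $\kappa(x)$ acts on $P'$ and $P''$. By Lemma \ref{lem_pieces}, both have support $\{x\}$. Lemma \ref{lem_finite_length}(2) gives $a(F)\geq b(E)$ for all $E,F\in\{P',P''\}$. Hence $P'$ and $P''$ are concentrated in one and the same degree $i$. We obtain a short exact sequence
$$
0\to H^i(P')\to H^i(S_x)\to H^i(P'')\to0
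$$
in $\cC_m(X)$ with non-zero outer terms. This contradicts the simplicity of $S_x$ in $\cC_m(X)$.

Thus $S_x$ is semisimple in $\cP(\phi)$. Its endomorphism ring is a field, so it is simple there.
\end{proof}

\appendix

\section{Extending an isomorphism of functors from the heart}\label{sec_extension}

For abelian categories with an ample sequence, the statement below is due to Orlov \cite[Proposition 2.16]{Or}, see also \cite[Proposition A.3]{BO}. Canonaco and Stellari \cite{CS} weakened ampleness, for categories of finite homological dimension. The category $\cC_m(X)$ can have infinite homological dimension when $X$ is singular, so we give a proof. It follows Orlov's method.

\begin{PROP}\label{prop_extension}
Let $\cA$ be an abelian category in which every object $A$ admits an epimorphism $P\to A$ with $\Hom(A,P)=0$. Let $F$ be an exact endofunctor of $D^b(\cA)$ with $F(\cA)\subset\cA$. Then any isomorphism $\theta\colon F|_{\cA}\to\Id_{\cA}$ extends to an isomorphism of exact functors $F\to\Id$.
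\end{PROP}
\begin{proof}
We identify $F(E[1])$ with $F(E)[1]$. The functor $F$ is $t$-exact, so $H^i(FE)\simeq H^i(E)$. Let $\cW_n$ be the full subcategory of objects whose cohomology lies in $n$ consecutive degrees.

We define isomorphisms $\theta_E\colon FE\to E$ on $\cW_n$ by induction on $n$, always putting $\theta_{E[1]}=\theta_E[1]$. Call a morphism $g\colon E\to E'$ \emph{good} if $g\theta_E=\theta_{E'}F(g)$. Composites and shifts of good morphisms are good. We have to make all morphisms good.

\emph{The case $n=1$.} A morphism $\delta\colon A\to B[1]$, with $A,B\in\cA$, comes from an exact sequence $0\to B\to C\xrightarrow{p}A\to0$. The pair $(\theta_B,\theta_C)$ extends to a morphism of triangles. Its third component $\tau$ satisfies $\tau F(p)=p\theta_C=\theta_AF(p)$. As $F(p)$ is an epimorphism, $\tau=\theta_A$, so $\delta$ is good. A morphism $A\to B[i]$ with $i>0$ is a composite of shifts of such morphisms. Hence all morphisms in $\cW_1$ are good.

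From now on assume that all morphisms in $\cW_n$ are good.

\emph{Covers.} Let $E\in\cW_{n+1}$ with $b(E)=0$. A \emph{cover} of $E$ is a morphism $u\colon P\to E$ such that $P\in\cA$, $H^0(u)$ is an epimorphism and $\Hom(H^0(E),P)=0$. Complete it to an exact triangle
$$
P\xrightarrow{u}E\xrightarrow{v}C_u\to P[1].
$$
The cohomology of $C_u$ lies in degrees $-n,\ldots,-1$, so $C_u\in\cW_n$. For other values of $b(E)$, covers are defined by shifting.

Given $B\in\cA$ and a morphism $g\colon E\to E'$ to an object with cohomology in negative degrees, there is a cover with $\Hom(B,P)=0$ and $gu=0$. Indeed, represent $g$ by a chain map $W\to W'$, where $W^i=0$ for $i>0$ and $W'^i=0$ for $i\geq0$. Take an epimorphism $P\to W^0\oplus B$ with $\Hom(W^0\oplus B,P)=0$, and let $u$ be the composite $P\to W^0\to W\simeq E$.

\emph{Definition of $\theta_E$.} Let $E\in\cW_{n+1}$, $E\notin\cW_n$ and $b(E)=0$. Choose a cover $u$. The morphism $C_u\to P[1]$ is good, so $\theta_P$ and $\theta_{C_u}$ extend to an isomorphism of triangles. This gives an isomorphism $\theta_E$ for which $v$ is good. The last condition determines $\theta_E$: the difference of two solutions factors through $P$, and $\Hom(FE,P)\simeq\Hom(H^0(E),P)=0$.

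If a cover $u_1$ factors through a cover $u$, then $v=wv_1$ for some $w\colon C_{u_1}\to C_u$, and $w$ is good. So $u_1$ and $u$ define the same $\theta_E$. Any two covers factor through their sum $P_1\oplus P_2\to E$, which is again a cover. Hence $v$ is good for every cover of $E$. For $E\in\cW_n$ the same holds by the induction hypothesis.

\emph{Naturality.} Let $g\colon E\to E'$ be a morphism between non-zero objects of $\cW_{n+1}$.

(i) If $b(E)>b(E')$, choose a cover $u$ of $E$ with $gu=0$. Then $g=g'v$ for some $g'\colon C_u\to E'$, and $g$ is good provided that $g'$ is.

(ii) If $b(E)\leq b(E')$, shift so that $b(E')=0$. Choose a cover $u'\colon P'\to E'$ with $\Hom(H^0(E),P')=0$. Suppose that $v'g\colon E\to C_{u'}$ is good. Since $v'$ is good, $v'\circ(g\theta_E-\theta_{E'}F(g))=0$. So the difference in brackets factors through a morphism $FE\to P'$. But $\Hom(FE,P')\simeq\Hom(H^0(E),P')=0$, hence $g$ is good.

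Step (i) replaces the source, and step (ii) the target, by an object of $\cW_n$ which is zero or has a smaller value of $b$. Neither step can be repeated indefinitely without the other being used. So, after finitely many steps, one of the objects is zero or both lie in $\cW_n$. In either case the resulting morphism is good, and therefore so is $g$.
\end{proof}

\end{document}
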